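\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\qand}{\quad\text{and}\quad}
\numberwithin{equation}{section}

\begin{document}

\title[Impulsive Lorenz semiflows: a short proof]{Impulsive Lorenz semiflows:
A short proof of existence,\\ uniqueness and stability of the physical measure}
\author{Claude}
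\date{Autonomous unpublished manuscript}

\begin{abstract}
Alves and Bahsoun proved that a small impulsive perturbation of a Lorenz flow
has finitely many physical measures, and that these measures and their entropies
converge to those of the flow as the impulse vanishes. We give a short
self-contained proof, in which basic ergodic theory replaces the Pesin--Sataev
theory of hyperbolic maps with singularities. The proof also shows that the
physical measure is unique, answering a question of theirs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The equations of Lorenz \cite{L63},
\begin{equation}\label{eq.lorenz}
\dot x_1=10(x_2-x_1),\qquad \dot x_2=28x_1-x_2-x_1x_3,\qquad
\dot x_3=x_1x_2-\tfrac83x_3,
\end{equation}
have a chaotic attractor, which was modelled geometrically in \cite{ABS77,GW79}
and whose existence was proved by Tucker \cite{T99}. It carries a single physical
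measure \cite{APPV09}, and this measure varies continuously under smooth changes
of the vector field \cite{AS14,A21}.

Alves and Bahsoun \cite{AB} considered a discontinuous perturbation, in which a
trajectory makes a small jump each time it reaches a cross-section. They showed
that finitely many physical measures describe almost every trajectory, and that
the measures and their entropies are stable. Their proof reduces these statements
to the theory of Pesin \cite{P92} and Sataev \cite{S92}. From that theory it takes
recurrence estimates near the discontinuity, the existence, finiteness and
continuity theorems for $u$-Gibbs measures, absolute continuity of stable
holonomies, the entropy formula and uniform bounds on conditional densities. It
also uses uniqueness for the unperturbed flow.

Here we prove both results without any of these inputs. We study the invariant
measures of the return map whose entropy is at least their expansion rate, in
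three steps. First, such a measure is absolutely continuous along unstable
curves, by concavity of the logarithm. Second, there is at most one such measure.
The reason is that the return map collapses each side of its discontinuity line
to a point, so any two unstable curves have pieces whose iterates \emph{share both
endpoints}. From then on the two pieces are always cut at the same times, and can
be compared directly. Third, the inequality between entropy and expansion passes
to limits. This one limit argument gives existence, the size of the basin and
both kinds of stability, and it takes care of the unbounded return time as well.

We fix definitions and credit the methods below. The results,
Theorems~\ref{th.main} and~\ref{th.stability}, are stated in
Subsection~\ref{se.flows}. Our references to \cite{AB} follow its arXiv version.

\subsection{Physical measures and entropy}\label{se.tools}

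We write $m$ for Lebesgue measure and $\nu(\phi)$ for $\int\phi\,d\nu$. Let $Y$ be
a semiflow on a compact region $M$. The \emph{basin} of a Borel probability $\nu$
consists of the points $w\in M$ for which
\[
\frac1T\int_0^T\phi(Y_t(w))\,dt\longrightarrow\nu(\phi)\quad\text{as }T\to\infty,
\text{ for every continuous }\phi:M\to\R,
\]
and $\nu$ is \emph{physical} if its basin has positive volume. The entropy
$h_\nu(Y)$ is that of the map~$Y_1$.

Besides Birkhoff's theorem and the existence of conditional measures, we use two
classical facts about an invertible map $f$ preserving a probability $\mu$ on a
standard Borel space. For a finite partition $\cP$, put
$\cH_\mu(\cP)=-\sum_{P\in\cP}\mu(P)\log\mu(P)$ and
$\cP^k=\bigvee_{0\le j<k}f^{-j}\cP$. If two-sided $\cP$-itineraries separate
points, the Kolmogorov--Sinai theorem \cite[Chapter~4]{W82} gives
\begin{equation}\label{eq.KS}
h_\mu(f)=\inf_{k\ge1}\frac1k\cH_\mu(\cP^k)
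=\cH_\mu\Big(\cP\,\Big|\,\bigvee_{j\ge1}f^j\cP\Big).
\end{equation}
If $\mu$ is ergodic, the suspension flow under an integrable roof $r$ with
$\inf r>0$ is ergodic for the normalised measure $\mu\times dt$, and has entropy
$h_\mu(f)/\mu(r)$; this is Abramov's formula~\cite{A59}.

The closest work in method concerns smooth singular-hyperbolic flows. There the
entropy formula was used to find physical measures by Leplaideur and Yang
\cite{LY17}, and to prove their stability by Ara\'ujo \cite{A21,A21b} and by Gan,
Yang, Yang and Zheng \cite{GYYZ}. That approach draws on the Ledrappier--Young
theorem, stable foliations and expansiveness properties of the flow. We borrow its
outline and the following ideas, proving what we need in each case:
\begin{itemize}
\item Lemma~\ref{le.cone} is Shilnikov's cross form of the hyperbolicity
conditions in \cite{ABS82};
\item Proposition~\ref{pr.gibbs} is the argument of Ledrappier \cite{L84}, see
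also \cite{LS82,LY85}, which is short here because the two halves of the section
already generate a suitable partition;
\item Subsection~\ref{se.unique} is a form of Hopf's argument, with approximate
holonomies as in the usual proof of absolute continuity; counting measures by
driving curves onto a discontinuity goes back to Li and Yorke \cite{LiY78}, and
\cite{A23} has a related bound for flows;
\item passing from volume to entropy, as in Subsection~\ref{se.limits}, follows
\cite{K98,CQ01,CYZ20} and uses Misiurewicz's proof of the variational principle
\cite{M76}.
\end{itemize}

\subsection{Impulsive semiflows}

Let $X$ be a flow with a compact trapping region $M$, let $\Sigma\subset M$ be a
cross-section, and let $\varphi:\Sigma\to M$ be a map, called the
\emph{impulse}. A trajectory of the \emph{impulsive semiflow} $Y$ of
$(M,X,\Sigma,\varphi)$ follows $X$ until the first positive time at which it would
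reach a point $w\in\Sigma$. At that time it is placed at $\varphi(w)$, and the rule
is applied again. For the inclusion $\varphi=\inc_\Sigma$ we recover $X$.

As in \cite{AB}, the jumps land in a flow box
\[
B^+(\Sigma)=\{X_t(z): z\in\Sigma,\ 0<t\le t_0\},
\]
where $t_0$ is less than the infimum of the return time to $\Sigma$. We call
$\varphi$ \emph{admissible} if it is of class $C^2$ and
$\varphi(\Sigma)\subset B^+(\Sigma)$. The time between jumps is then bounded
below, so $Y_t$ is defined for all $t\ge0$.

\subsection{Lorenz flows}\label{se.flows}

Following \cite{AB}, a \emph{Lorenz flow} is the flow of \eqref{eq.lorenz} or one
of its geometric models, and we start from the standard description of its return
map used there. In suitable coordinates $z=(x,y)$, the section $\Sigma$ is a
rectangle centred at the origin. The line $\Gamma=\{x=0\}$ separates two
\emph{halves} $D_\pm=\{z\in\Sigma:\pm x>0\}$. The first return map
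$F=(G,H):\Sigma\setminus\Gamma\to\Sigma$ and the return time $R$ have these
properties.
\begin{enumerate}
\item[(F1)] $F$ is injective and $C^2$, with invertible derivative. As
$x\to0^\pm$, the point $F(x,y)$ converges, uniformly in $y$, to a point $c_\pm$
independent of $y$.
\item[(F2)] $|H_y|\le a$, $|1/G_x|\le b$, $|H_x/G_x|\le c$ and $|G_y|\le d$, for
positive constants with $a,b<1$ and $cd<(1-a)(1-b)$.\footnote{This is the
inequality of \cite{ABS82}. Condition (L3) of \cite{AB} has an extra factor $a$ on
the left. We read this as a misprint, since (L3) would then allow the derivative
$\left(\begin{smallmatrix}2&-2\\1&0\end{smallmatrix}\right)$, with eigenvalues
$1\pm i$.}
\item[(F3)] $|\partial_xF|\ge C^{-1}|x|^{\alpha-1}$, $\|DF\|\le C|x|^{-1}$ and
$\|D^2F\|\le C|x|^{-2}$, with $0<\alpha<1$.
\item[(F4)] $R$ is continuous and $C^{-1}\le R\le C(1+|\log|x||)$. The trajectory
of Lebesgue almost every point of $M$ reaches $\Sigma$.
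\end{enumerate}
See \cite[Subsections 1.3 and 2.2]{AB}. The limits in (F1) and the bounds in (F3)
are read off from the form $F=\tilde F_\pm(y|x|^\beta,|x|^\alpha)$ near $\Gamma$,
where $\beta>0$ and the local diffeomorphisms $\tilde F_\pm$ are the transitions
along the unstable separatrices.

\begin{maintheorem}\label{th.main}
Let $X$ be a Lorenz flow. If an admissible impulse $\varphi$ is close enough to
$\inc_\Sigma$ in the $C^1$ topology, then its impulsive semiflow has exactly one
physical measure. This measure is invariant and ergodic, and its basin has full
Lebesgue measure in $M$. The same holds for $X$ itself.
\end{maintheorem}

This contains the first main theorem of \cite{AB} and settles the uniqueness
problem posed after it. The next statement is their second main theorem.

\begin{maintheorem}\label{th.stability}
Let $X$ be a Lorenz flow with physical measure $\nu$. Let $\varphi_n$ be
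admissible impulses converging to $\inc_\Sigma$ in the $C^1$ topology, with
semiflows $Y^n$ and physical measures $\nu_n$. Then $\nu_n\to\nu$ in the weak*
topology and $h_{\nu_n}(Y^n)\to h_\nu(X)$.
\end{maintheorem}

No uniform bound on the second derivatives of $\varphi_n$ is required. The
definition of stability in \cite{AB} mentions $C^0$ convergence, but the proof in
\cite[Section~4]{AB} assumes $C^1$ convergence, as we do. Remark~\ref{re.C0} shows
that $C^0$ convergence alone is not enough.

\section{Piecewise hyperbolic maps}

This section treats the return maps. Its result is Theorem~\ref{th.map}, from
which the main theorems follow by suspension.

\subsection{Lorenz maps}

We use the maximum norm on $\R^2$. Rescaling $y$ changes $d$ at will and preserves
$a$, $b$ and $cd$. For $d=(1-b)/b$ we would have $b(1+d)=1$ and
$c(1+d)=cd/(1-b)<1-a$. Making $d$ slightly smaller, we arrange that
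\[
\lambda_0=\max\{b(1+d),\ a+c(1+d)\}<1.
\]
Rescaling both coordinates, we also arrange that $\Sigma$ has diameter at most
$1$, so that $|x|\le1/2$. Fix $\varepsilon\in(0,1)$ with
$\lambda=(\lambda_0+\varepsilon)/(1-\varepsilon)<1$. By a \emph{Lorenz map} we
mean
\[
f=g\circ F,\qquad\text{where $g:\Sigma\to\Sigma$ is $C^2$ and }
\|Dg-\id\|\le\varepsilon .
\]
As $g-\id$ is $\varepsilon$-Lipschitz, $g$ is injective and $f$ inherits (F1) and
(F3). Constants denoted by $C$ may depend on $f$. We write
$z_k=(x_k,y_k)=f^k(z)$ for those $k\in\Z$ for which it is defined, we put
$\cP=\{D_+,D_-\}$, and $\cP^n(z)$ is the element of $\cP^n$ containing $z$.
Preimages of null sets are null, so $m$-almost every point has an infinite forward
orbit.

\begin{lemma}\label{le.cone}
Let $z$ and $z'$ lie in the same half.
\begin{enumerate}
\item If $|y-y'|\le|x-x'|$, then
$\max\{|x-x'|,|y_1-y_1'|\}\le\lambda|x_1-x_1'|$.
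\item If $|x_1-x_1'|\le|y_1-y_1'|$, then
$\max\{|x-x'|,|y_1-y_1'|\}\le\lambda|y-y'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $(u,v)=z-z'$, $(\bar u,\bar v)=F(z)-F(z')$ and $N=\max\{|\bar u|,|v|\}$. Then
$\bar u=A_{11}u+A_{12}v$ and $\bar v=A_{21}u+A_{22}v$, where $(A_{ij})$ is the
average of $DF$ over the segment from $z'$ to $z$. This matrix obeys the bounds in
(F2), because $G_x$ has constant sign on each half. Hence $|A_{11}u|\le(1+d)N$,
which gives $|u|\le\lambda_0N$ and $|\bar v|\le\lambda_0N$. Composing with $g$
changes $\bar u$ and $\bar v$ by at most $\varepsilon N$. Therefore
\[
\max\{|x-x'|,|y_1-y_1'|\}\le(\lambda_0+\varepsilon)N
\le\lambda\max\{|x_1-x_1'|,|y-y'|\}.
\]
Since $\lambda<1$, the last maximum equals its first entry in case (1) and its
second in case~(2).
\end{proof}

Iterating item (2) backwards, we get
\begin{equation}\label{eq.stable}
z'\in\cP^n(z),\quad |x_n-x_n'|\le|y_n-y_n'|\quad\Longrightarrow\quad
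|z_k-z_k'|\le\lambda^k\ \text{ for }0\le k\le n.
\end{equation}
Say that $z,z'$ have the \emph{same past} if $z_{-k}$ and $z'_{-k}$ exist and lie
in the same half for all $k\ge1$. In that case \eqref{eq.stable}, applied to
arbitrarily long segments, rules out $|x_{-k}-x'_{-k}|<|y_{-k}-y'_{-k}|$. Item (1)
then gives
\begin{equation}\label{eq.unstable}
|y-y'|\le\lambda|x-x'|\qand|z_{-k}-z'_{-k}|\le\lambda^k|z-z'|\quad(k\ge0).
\end{equation}
In particular, points with the same past and in the same element of $\cP^n$ are
within $\lambda^n$ of each other. So \eqref{eq.KS} applies to every invariant
probability.

A \emph{$u$-curve} is the graph in $\Sigma$ of a $\lambda$-Lipschitz function of
$x$ on a nonempty open interval. On such graphs, \emph{length} and \emph{almost
everywhere} refer to the measure $dx$. By item (1), $f$ maps a $u$-curve contained
in one half onto a $u$-curve at least $1/\lambda$ times as long.

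To measure the expansion we keep track of slopes. For $|s|\le1$, the infinitesimal
form of item (1) reads
\[
Df(z)(1,s)=A(z,s)\,(1,s_1),\qquad |A(z,s)|\ge1/\lambda,\qquad
s_1\in I:=[-\lambda,\lambda].
\]
On $(\Sigma\setminus\Gamma)\times I$ define
\[
\hat f(z,s)=(f(z),s_1)\qand\psi(z,s)=\log|A(z,s)|.
\]
Thus $e^{\psi(z,s)}$ is the Jacobian of $f$ along a $u$-curve with slope $s$ at
$z$. The function $A(z,\cdot)$ is affine and has no zero in $[-1,1]$, so
$|\partial_sA|\le|A(z,0)|=|\partial_xf|$ and
$1-\lambda\le A(z,s)/A(z,0)\le1+\lambda$ for $s\in I$. Together with (F3) and
$\psi\ge\log(1/\lambda)$, this yields
\begin{gather}
C^{-1}|\log|x||\le\psi\le C|\log|x||,\label{eq.log}\\
|\partial_s\psi|\le C\qand|\partial_z\psi|+|\partial_zs_1|\le Cx^{-2}.
\label{eq.der}
\end{gather}
The map $s\mapsto s_1$ contracts the hyperbolic metric $ds/(1-s^2)$ by the factor
$\lambda$. Indeed, $s\mapsto s_1/\lambda$ is a M\"obius map of $(-1,1)$ into
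itself, so it does not expand this metric, and multiplication by $\lambda$
contracts it by $\lambda$. On $I$ the metric is equivalent to the usual one.

\begin{lemma}\label{le.dist}
There is $C>0$ such that any two $\hat f$-orbit segments $(z_k,s_k)$ and
$(z'_k,s'_k)$, $0\le k<n$, with $\sum_k|z_k-z_k'|/x_k^2\le1$ satisfy
$\sum_k|\psi(z_k,s_k)-\psi(z'_k,s'_k)|\le C$.
\end{lemma}

\begin{proof}
Let $\delta_k=|z_k-z_k'|/x_k^2$ and let $e_k$ be the hyperbolic distance from
$s_k$ to $s_k'$. Since $|z_k-z_k'|\le x_k^2\le|x_k|/2$, the bounds \eqref{eq.der}
give $e_{k+1}\le\lambda e_k+C\delta_k$, so $\sum e_k\le C$. By \eqref{eq.der}
again, the $k$th difference of values of $\psi$ is at most $C(e_k+\delta_k)$.
\end{proof}

If $z$ has an infinite backward orbit, then by contraction there is exactly one
$s(z)\in I$ for which $(z,s(z))$ has one. We write $\psi(z)=\psi(z,s(z))$.
Invariant probabilities of $\hat f$ live on the graph of $s(\cdot)$, and we
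identify them with those of $f$. Such a measure $\mu$ is called an
\emph{equilibrium state} if
\[
\mu(\psi)\le h_\mu(f).
\]
A function on $\Sigma\setminus\Gamma$, or on $(\Sigma\setminus\Gamma)\times I$, is
\emph{tame} if it is continuous and its modulus is at most a constant times
$|\log|x||$.

\begin{theorem}\label{th.map}
Every Lorenz map $f=g\circ F$ has a unique equilibrium state $\mu_f$. Moreover,
for every tame $\xi:\Sigma\setminus\Gamma\to\R$,
\begin{enumerate}
\item $\mu_f$ is ergodic, $h_{\mu_f}(f)=\mu_f(\psi)$ and $\xi\in L^1(\mu_f)$;
\item $\frac1n\sum_{k=0}^{n-1}\xi(z_k)\to\mu_f(\xi)$ for Lebesgue almost every
$z\in\Sigma$;
\item if $f_n=g_n\circ F$ are Lorenz maps and $g_n\to g$ in $C^1$, then
$\mu_{f_n}(\xi)\to\mu_f(\xi)$ and $h_{\mu_{f_n}}(f_n)\to h_{\mu_f}(f)$.
\end{enumerate}
\end{theorem}

The next three subsections carry out the three steps of the proof.

\subsection{\texorpdfstring{$u$}{u}-Gibbs measures}

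Let $\mu$ be an equilibrium state. Since $h_\mu(f)\le\log2$, the function
$\log|x|$ is $\mu$-integrable, by \eqref{eq.log}. By the Borel--Cantelli lemma,
$\mu$-almost every $z$ has $|x_k|\ge\lambda^{|k|/4}$ for all large $|k|$, and so
\begin{equation}\label{eq.slow}
\sum_{k\in\Z}\lambda^{|k|}/x_k^2<\infty .
\end{equation}
Let $\Lambda$ be the set of points with an infinite backward orbit and
$\sum_{k\ge1}\lambda^k/x_{-k}^2<\infty$. For $z\in\Lambda$, let $W(z)$ be the set
of points of $\Lambda$ with the same past as $z$. These sets are the atoms of
$\bigvee_{j\ge1}f^j\cP$ in $\Lambda$. Each lies on a $\lambda$-Lipschitz graph, by
\eqref{eq.unstable}, and
\begin{equation}\label{eq.markov}
W(f(z))=f\big(W(z)\cap\cP(z)\big)\qquad(z\in\Lambda\setminus\Gamma).
\end{equation}

\begin{lemma}\label{le.W}
For every $z\in\Lambda$ the set $W(z)$ contains a $u$-curve, and its slope at
almost every $z'\in W(z)$ is $s(z')$.
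\end{lemma}

\begin{proof}
Choose $r>0$, less than half the width of $\Sigma$, with
$|x_{-k}|\ge2r\lambda^k$ for all $k\ge1$. A $u$-curve of length $r\lambda^k$ with
endpoint $z_{-k}$ then stays at distance at least $|x_{-k}|/2$ from $\Gamma$.
Start from a horizontal curve of this kind for $k=n$, and alternately apply $f$
and shorten. This gives such curves $V_k$ for $k=n,\dots,0$, with
$V_k\subset f(V_{k+1})$. Letting $n\to\infty$ along a diagonal subsequence, we
obtain them for all $k\ge0$ by the Arzel\`a--Ascoli theorem. Then
$V_0\subset W(z)$.

Almost every $z'\in W(z)$ is a non-isolated point at which the graph has a slope
$s'$. By \eqref{eq.unstable}, chords of $W(z)$ at $z'$ pull back under $f^k$ to
shorter chords at $z'_{-k}$ with slopes in $I$. In the limit, $(z',s')$ has a
preimage under $\hat f^k$ for every $k$, so $s'=s(z')$.
\end{proof}

\begin{proposition}\label{pr.gibbs}
If $\mu$ is an equilibrium state, then $h_\mu(f)=\mu(\psi)$. Moreover, $\mu$ is a
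$u$-Gibbs measure: for $\mu$-almost every $z$, its conditional measure $\mu_z$ on
$W(z)$ is equivalent to length.
\end{proposition}

\begin{proof}
We first write down the candidate for $\mu_z$. For $z\in\Lambda$ and $z'\in W(z)$
put
\[
\Delta(z,z')=\exp\sum_{k\ge1}\big(\psi(z_{-k})-\psi(z'_{-k})\big)\qand
L(z)=\int_{W(z)}\Delta(z,z')\,dx'.
\]
By \eqref{eq.unstable} and Lemma~\ref{le.dist}, a tail of this series converges
absolutely, with a bound independent of $z'$. The finitely many other terms are
bounded above in $z'$, since $\psi>0$. So $\Delta(z,\cdot)$ is positive and
bounded, and $0<L(z)<\infty$ by Lemma~\ref{le.W}. The function $L$ is measurable by
Fubini's theorem, as the past itinerary and $x$ are Borel coordinates on
$\Lambda$. The probability $\rho_z=\Delta(z,z')\,dx'/L(z)$ depends only on $W(z)$.
Set
\[
p(z)=\mu_z(\cP(z))\qand q(z)=\rho_z(\cP(z)).
\]

We have $\Delta(f(z),f(z'))=e^{\psi(z)-\psi(z')}\Delta(z,z')$, and the Jacobian of
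$f$ along $W(z)$ is $e^{\psi(z')}$, by Lemma~\ref{le.W}. Changing variables in
\eqref{eq.markov}, we find that $f$ sends $\rho_z$, conditioned on $\cP(z)$, to
$\rho_{f(z)}$, and that
\[
L(f(z))=e^{\psi(z)}q(z)L(z).
\]
Thus $\ell=\log L$ satisfies $\ell\circ f-\ell=\psi+\log q\le\psi$. Let $\ell_j$ be
$\ell$ truncated at $\pm j$. The positive and negative parts of
$\ell_j\circ f-\ell_j$ have equal integrals, and they increase to those of
$\ell\circ f-\ell$. Hence $\ell\circ f-\ell$ is integrable with integral zero, that
is, $\mu(\log q)=-\mu(\psi)$. Also $\mu(\log p)=-h_\mu(f)$, by \eqref{eq.KS}.
Therefore
\[
0\le h_\mu(f)-\mu(\psi)=\int\log\frac qp\,d\mu\le\int\Big(\frac qp-1\Big)d\mu\le0.
\]
The last inequality holds because $\mu_z(q/p)$ is the sum of $\rho_z(D)$ over the
halves $D$ with $\mu_z(D)>0$. So there is equality throughout, which forces $p=q$
almost everywhere. It follows that, for almost every $z$ and all $n$,
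\[
\mu_z(\cP^n(z))=\prod_{k=0}^{n-1}p(z_k)=\prod_{k=0}^{n-1}q(z_k)=\rho_z(\cP^n(z)).
\]
On almost every atom, then, the probabilities $\mu_z$ and $\rho_z$ agree on the
elements of $\cP^n$ of positive $\mu_z$-measure, and hence on all of them. These
elements cut $W(z)$ into sets of diameter at most $\lambda^n$, so $\mu_z=\rho_z$.
\end{proof}

\subsection{Uniqueness}\label{se.unique}

Fix a continuous $\phi:\Sigma\to\R$. Say that a $u$-curve has \emph{value} $t$ if
almost every point $z$ on it has an infinite forward orbit with
\[
\sum_{k\ge0}\lambda^k/x_k^2<\infty\qand\frac1n\sum_{k=0}^{n-1}\phi(z_k)\to t.
\]
The value is kept when we pass to a subcurve, or apply $f$ to a curve lying in one
half.

\begin{lemma}\label{le.lens}
If $V$ has value $t$ and $V'$ has value $t'$, then $t=t'$.
\end{lemma}

\begin{proof}
We first reduce to the case where $V$ and $V'$ have the same two endpoints. A curve
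grows by the factor $1/\lambda$ as long as it misses $\Gamma$, so we may assume
that both curves cross $\Gamma$. Replace them by $f(V\cap D_+)$ and
$f(V'\cap D_+)$. By (F1), they now share an endpoint. They leave it on the same
side, left or right, because $A$ has constant sign on each half. Shorten the longer
curve at its other end, so that both lie over the same open interval. While this
interval does not contain $0$, apply $f$ and shorten again. The curves keep a
common endpoint and the interval grows by at least $1/\lambda$, so eventually it
contains $0$. Keep the parts between the common endpoint and $\Gamma$, and apply
$f$ once more. By (F1), both endpoints are now shared.

Again by (F1), sharing both endpoints survives the operation of intersecting with a
half and applying $f$. So for every $P\in\cP^n$, the sets $f^n(V\cap P)$ and
$f^n(V'\cap P)$ are both empty or are $u$-curves over the same interval. We can
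therefore match each $z\in V\cap P$ with the unique point
$z'=\pi_n(z)\in V'\cap P$ such that $x'_n=x_n$. The map $\pi_n$ is injective and
locally bi-Lipschitz, and by \eqref{eq.stable}
\begin{equation}\label{eq.match}
|f^k(z)-f^k(\pi_n(z))|\le\lambda^k\qquad(0\le k\le n).
\end{equation}

By Egorov's theorem, there are $N\ge1$, $P\in\cP^N$ and a set $B\subset V\cap P$ of
positive length on which the averages of $\phi$ converge uniformly and
$\sum_{k\ge N}\lambda^k/x_k^2\le1$. For $n>N$, the Jacobian of $f^N\pi_nf^{-N}$ at
$z_N$ is, for almost every $z\in B$,
\[
\exp\sum_{k=N}^{n-1}\big(\psi(z_k,s_k)-\psi(z'_k,s'_k)\big)\ge e^{-C},
\]
where $s_k,s_k'$ are the slopes of the iterated curves; the bound is
Lemma~\ref{le.dist} with \eqref{eq.match}. So the subsets $f^N(\pi_n(B))$ of the
curve $f^N(V'\cap P)$ have lengths bounded away from zero, and the points belonging
to infinitely many of them form a set of positive length. This curve has value
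$t'$. Hence some point $z'$ whose averages tend to $t'$ lies in $\pi_n(B)$ for
infinitely many $n$. Along these $n$, the $n$th average of $\phi$ at $z'$ tends to
$t$, by \eqref{eq.match}, the uniform continuity of $\phi$ and the uniform
convergence on $B$.
\end{proof}

\begin{corollary}\label{co.unique}
A Lorenz map has at most one equilibrium state, and any such state is ergodic.
\end{corollary}

\begin{proof}
Let $\mu$ be an equilibrium state. By Birkhoff's theorem, the forward and backward
averages of $\phi$ have the same limit $\phi^*$ at $\mu$-almost every point. The
backward limit is constant on $W(z)$, by \eqref{eq.unstable}. So \eqref{eq.slow},
Lemma~\ref{le.W} and Proposition~\ref{pr.gibbs} show that $W(z)$ contains a
$u$-curve with value $\phi^*(z)$, for $\mu$-almost every $z$. By
Lemma~\ref{le.lens}, $\phi^*$ is almost everywhere equal to a constant that does
not depend on $\mu$. This constant is $\mu(\phi)$, and $\phi$ was arbitrary.
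\end{proof}

\subsection{Physical measures and stability}\label{se.limits}

Let $f_n=g_n\circ F$ and $f=g\circ F$ be Lorenz maps with $g_n\to g$ in $C^1$. We
mark the objects associated with $f_n$ by a subscript $n$. Write
$DF(z)(1,s)=A_F\,(1,\bar s)$, with $\bar s\in I$. Then
$Df_n(z)(1,s)=A_F\,Dg_n(F(z))(1,\bar s)$. The vectors $Dg_n(F(z))(1,\bar s)$
converge uniformly and have first coordinate at least $1-\varepsilon$, so
\begin{equation}\label{eq.unif}
\hat f_n\to\hat f\qand\psi_n-\psi\to0,\quad\text{uniformly on }
(\Sigma\setminus\Gamma)\times I.
\end{equation}

\begin{proposition}\label{pr.limit}
Let $\eta_n$ be probabilities on $\Sigma\times I$, carried by points with infinite
forward $\hat f_n$-orbits. Suppose that $(\hat f_n)_*\eta_n-\eta_n\to0$ in total
variation and that
\begin{equation}\label{eq.hyp}
\limsup_{n\to\infty}\Big(\eta_n(\psi_n)-\frac1k\cH_{\eta_n}(\cP_n^k)\Big)\le0
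\quad\text{for every }k\ge1.
\end{equation}
Then $f$ has an equilibrium state $\mu$, and $\eta_n(\xi)\to\mu(\xi)$ for every
tame $\xi$.
\end{proposition}

\begin{proof}
By Corollary~\ref{co.unique}, it suffices to prove this along subsequences on which
$\eta_n$ has a weak* limit $\mu$ and $\eta_n(\psi)$ has a limit
$\chi\in[0,\infty]$. Taking $k=1$ in \eqref{eq.hyp} and using \eqref{eq.unif}, we
get $\chi\le\log2$. By \eqref{eq.log}, setting $\psi=\infty$ on $\Gamma\times I$
makes $\psi$ lower semicontinuous. So $\mu(\psi)\le\chi$, and in particular
$\mu(\Gamma\times I)=0$. Thus $\hat f$ is continuous $\mu$-almost everywhere, and
\eqref{eq.unif} and the almost invariance of $\eta_n$ show that $\mu$ is invariant.

Each $P\in\cP^k$ is open in $\Sigma$, and each compact subset of $P$ lies, for
large $n$, in the element $P_n\in\cP_n^k$ with the same itinerary. Hence
$\liminf\eta_n(P_n)\ge\mu(P)$. All the measures have mass one, so in fact
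$\eta_n(P_n)\to\mu(P)$ for every itinerary. Now \eqref{eq.hyp} gives
$\chi\le\frac1k\cH_\mu(\cP^k)$ for all $k$, whence
\[
\mu(\psi)\le\chi\le h_\mu(f).
\]
So $\mu$ is an equilibrium state. By Proposition~\ref{pr.gibbs} the outer terms are
equal, and therefore $\eta_n(\psi)\to\mu(\psi)$.

Given a tame $\xi$, choose $K$ with $K\psi\pm\xi\ge\psi$. These two functions,
extended by $\infty$, are positive and lower semicontinuous, so
$\liminf\eta_n(K\psi\pm\xi)\ge\mu(K\psi\pm\xi)$. Subtracting the convergent term
$K\eta_n(\psi)$ gives $\eta_n(\xi)\to\mu(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.map}]
Let $E\subset\Sigma$ have area $m(E)>0$. Let $\theta$ be normalised area on
$E\times\{0\}$ and put $\eta_{n,E}=\frac1n\sum_{j=0}^{n-1}\hat f^j_*\theta$. This
measure is invariant up to $2/n$ in total variation. We claim that
\begin{equation}\label{eq.volume}
\eta_{n,E}(\psi)\le\frac1k\cH_{\eta_{n,E}}(\cP^k)+\frac{k\log2-\log m(E)}n
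\qquad(k,n\ge1).
\end{equation}
Put $S_n\psi=\sum_{j=0}^{n-1}\psi\circ\hat f^j$. The part of a horizontal line
inside $P\in\cP^n$ is mapped by $f^n$ onto a graph of length at most $1$. So
$\int_Pe^{S_n\psi}\,d\theta\le1/m(E)$, and Jensen's inequality gives
\[
n\,\eta_{n,E}(\psi)-\cH_\theta(\cP^n)
=\int\log\big(e^{S_n\psi}\,\theta(\cP^n(z))\big)\,d\theta
\le\log\sum_{P\in\cP^n}\theta(P)\int_Pe^{S_n\psi}\,d\theta\le-\log m(E).
\]
For $0\le i<k$, cover the times $0,\dots,n-1$ by the first $i$ of them and by
blocks of length $k$ starting at the times $j<n$ with $j\equiv i\pmod k$. This
gives $\cH_\theta(\cP^n)\le k\log2+\sum_j\cH_{\hat f^j_*\theta}(\cP^k)$, the sum
being over those $j$. Averaging over $i$ and using concavity, we get
$\cH_\theta(\cP^n)\le k\log2+\frac nk\cH_{\eta_{n,E}}(\cP^k)$, and
\eqref{eq.volume} follows.

We now apply Proposition~\ref{pr.limit} three times.

(1) Take $f_n=f$ and $\eta_n=\eta_{n,\Sigma}$. By \eqref{eq.volume}, we obtain an
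equilibrium state $\mu_f$. Its uniqueness and item (1) follow from
Corollary~\ref{co.unique}, Proposition~\ref{pr.gibbs} and \eqref{eq.log}.

(2) For $\delta>0$, let $E_n$ be the set where
$\frac1n\sum_{k=0}^{n-1}\xi(z_k)>\mu_f(\xi)+\delta$. Suppose that
$m(E_n)\ge n^{-2}$ for infinitely many $n$. Along these $n$, \eqref{eq.volume} and
the proposition give $\eta_{n,E_n}(\xi)\to\mu_f(\xi)$, whereas
$\eta_{n,E_n}(\xi)\ge\mu_f(\xi)+\delta$ by the definition of $E_n$. Hence
$\sum m(E_n)<\infty$, and almost every point lies in only finitely many $E_n$.
Apply this to $\xi$ and $-\xi$, with $\delta=1,\frac12,\frac13,\dots$

(3) Take $\eta_n=\mu_{f_n}$, which satisfies \eqref{eq.hyp} by \eqref{eq.KS}. We
get $\mu_{f_n}(\xi)\to\mu_f(\xi)$. As $\psi$ is tame, \eqref{eq.unif} also gives
$h_{\mu_{f_n}}(f_n)=\mu_{f_n}(\psi_n)\to\mu_f(\psi)=h_{\mu_f}(f)$.
\end{proof}

\section{Impulsive Lorenz semiflows}

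Here we prove Theorem~\ref{th.main}. Let $\varphi$ be either an admissible impulse
that is $C^1$ close to $\inc_\Sigma$, or $\inc_\Sigma$ itself, and let $Y$ be its
semiflow.

\subsection{Poincar\'e return map}

The map $(z,t)\mapsto X_t(z)$ is a $C^2$ diffeomorphism from
$\Sigma\times[0,t_0]$ onto its image. We can thus write
\[
\varphi(w)=X_{\tau(w)}(g(w)),
\]
with $g:\Sigma\to\Sigma$ and $\tau:\Sigma\to[0,t_0]$ of class $C^2$. As
$\varphi\to\inc_\Sigma$ in $C^1$, we have $g\to\id$ and $\tau\to0$ in $C^1$. The
closeness required in Theorem~\ref{th.main} is just $\|Dg-\id\|\le\varepsilon$, so
that $f=g\circ F$ is a Lorenz map. Extend $\tau\circ g^{-1}$ from $g(\Sigma)$ to a
continuous function $\sigma:\Sigma\to[0,\max\tau]$.

After a jump, a trajectory of $Y$ is at a point $X_{\sigma(z)}(z)$ with
$z\in g(\Sigma)$. If $z\notin\Gamma$, it follows $X$ for the time
\[
R_Y(z)=R(z)-\sigma(z)\ge\inf R-t_0>0,
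\]
arrives at $F(z)$ and jumps to $X_{\sigma(f(z))}(f(z))$. So $f$ is the return map of
$Y$, as in \cite[Subsection~3.1]{AB}. More precisely, the map
\begin{equation}\label{eq.susp}
(z,t)\longmapsto X_{\sigma(z)+t}(z),\qquad z\in g(\Sigma)\setminus\Gamma,\quad
0\le t<R_Y(z),
\end{equation}
carries the suspension of $f$ under the roof $R_Y$ to $Y$. It is injective, because
$z$ is the first point of $\Sigma$ on the backward $X$-trajectory of the image.

\subsection{The physical measure}

For continuous $\phi:M\to\R$, the function
\[
\phi_Y(z)=\int_{\sigma(z)}^{R(z)}\phi(X_t(z))\,dt
\]
is tame by (F4), and so is $R_Y$. The measure $\mu_f$ is carried by $g(\Sigma)$.
Let $\nu_Y$ be the image of its normalised suspension under \eqref{eq.susp}. Then
$\nu_Y$ is invariant and ergodic for $Y$, and its definition and Abramov's formula
give
\begin{equation}\label{eq.nu}
\nu_Y(\phi)=\frac{\mu_f(\phi_Y)}{\mu_f(R_Y)}\qand
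h_{\nu_Y}(Y)=\frac{h_{\mu_f}(f)}{\mu_f(R_Y)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th.main}]
Outside a null set $Z\subset\Sigma$, the convergence in Theorem~\ref{th.map}(2)
holds for $R_Y$ and for all $\phi_Y$ with $\phi$ in a countable dense subset of
$C(M)$. Take $z\in g(\Sigma)\setminus Z$, and put $w=X_{\sigma(z)}(z)$ and
$T_n=\sum_{k=0}^{n-1}R_Y(z_k)$. Then $T_n/n\to\mu_f(R_Y)\in(0,\infty)$ and
\[
\frac1{T_n}\int_0^{T_n}\phi(Y_t(w))\,dt=\frac1{T_n}\sum_{k=0}^{n-1}\phi_Y(z_k)
\longrightarrow\nu_Y(\phi).
\]
Since $T_{n+1}/T_n\to1$ and $\phi$ is bounded, the limit is the same along all
$T\to\infty$. By density, $w$ is in the basin of $\nu_Y$.

The basin therefore contains every point whose $X$-trajectory first reaches
$\Sigma$ outside the null set $g^{-1}(Z)$. The trajectories through $g^{-1}(Z)$
fill a set of zero volume, being a smooth image of a null subset of
$\Sigma\times\R$. By (F4), the basin has full volume. Different measures have
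disjoint basins, so there is no other physical measure.
\end{proof}

\section{Impulsive stability of Lorenz flows}

It remains to prove Theorem~\ref{th.stability}. Let $g_n$, $\sigma_n$ and
$f_n=g_n\circ F$ correspond to $\varphi_n$, and write $\mu_n=\mu_{f_n}$ and
$\mu=\mu_F$. Then $g_n\to\id$ in $C^1$ and $\sigma_n\to0$ uniformly. The flow $X$
corresponds to $g=\id$ and $\sigma=0$.

\subsection{Statistical stability}

For continuous $\phi$ we have
$|\phi_{Y^n}-\phi_X|\le\sup|\phi|\,\sup\sigma_n\to0$. Since $\phi_X$ is tame,
Theorem~\ref{th.map}(3) gives $\mu_n(\phi_{Y^n})\to\mu(\phi_X)$. The case $\phi=1$
is
\begin{equation}\label{eq.roof}
\mu_n(R_{Y^n})\to\mu(R)>0.
\end{equation}
By the first formula in \eqref{eq.nu}, $\nu_n(\phi)\to\nu(\phi)$.

\subsection{Entropy stability}

Theorem~\ref{th.map}(3) also gives $h_{\mu_n}(f_n)\to h_\mu(F)$. By
\eqref{eq.roof} and the second formula in \eqref{eq.nu},
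$h_{\nu_n}(Y^n)\to h_\nu(X)$. This proves Theorem~\ref{th.stability}.\qed

\begin{remark}\label{re.C0}
Both conclusions fail if the impulses are only assumed to converge in $C^0$. Take a
periodic point $z$ of $F$ in the interior of $\Sigma$, of period $k$, and fix
$0<\delta<1/\|DF^k(z)\|$. Let $g_n$ be a smooth diffeomorphism of $\Sigma$ that is
the identity outside the ball of radius $1/n$ about $z$, with $g_n(z)=z$ and
$Dg_n(z)=\delta\id$. For large $n$ the impulses $\varphi_n=X_{1/n}\circ g_n$ are
admissible, they converge uniformly to $\inc_\Sigma$, and $z$ is an attracting
periodic point of $g_n\circ F$. Its trajectory carries a physical measure of $Y^n$
with zero entropy. These measures converge to the measure on the periodic
trajectory of $X$ through $z$. That measure is not $\nu$, because
$h_\nu(X)=\mu(\psi)/\mu(R)>0$.
\end{remark}

\end{document}
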